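\documentclass[reprint,aps,pra,amsmath,amssymb]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{mathtools}
\usepackage{braket}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{Non-Markovian quantum trajectories in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an algorithm that samples measurement-conditioned trajectories of a finite-dimensional system with delayed coherent feedback, under photodetection or homodyne detection with a finite local oscillator. For any fixed system with commensurate delays, we prove that a trajectory of duration $T$ is obtained in $T\exp[O(\sqrt{\log(T/\epsilon)})]$ operations, with error $\epsilon$ in both the distribution of records and the conditioned state. Ensemble averages cost the same without the leading factor $T$. The algorithm corrects a coarse collision model with a memory kernel whose decay we bound. For a driven qubit in a feedback loop, we also prove that any method that confines the loop to a fixed set of modes needs at least of order $\epsilon^{-2/3}$ of them to represent the conditioned state.
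\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Quantum trajectories describe what an observer knows about an open system, given the record of a detector that monitors its output~\cite{carmichael,dalibard}. When emitted light can return to the system, the conditioned state of the system alone is generally mixed~\cite{wiseman}, and the light in flight has to be tracked as well. Whalen~\cite{whalen} did this with a collision model, which divides the field into time bins, limits their total photon number, and measures each bin as it leaves. That method has since been extended to several emitters, additional decay channels and output correlations~\cite{regidor,crowder}. The bins can also be stored as a matrix product state~\cite{pichler}, most recently together with a phonon bath~\cite{bundgaard}. In all these schemes the accuracy is raised by refining the bins.

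A second approach, due to Grimsmo~\cite{grimsmo,wgc}, is exact. It replaces the delay by a cascade containing one copy of the system per round trip, so its cost is exponential in the duration $T$. Vodenkova and Pichler~\cite{vodenkova} compressed the cascade with tensor networks, found an area law for its propagator, and computed averaged states and correlation functions. Rigorous error bounds for delays were given in Refs.~\cite{tmc,trivedi}. In particular, Trivedi~\cite{trivedi} showed that error $\epsilon$ is reached with a number of field modes polynomial in $T$ and $1/\epsilon$, which yields an efficient algorithm for a quantum computer. For the different problem of an Ohmic bath, Vilkoviskiy and Abanin~\cite{vilkoviskiy} obtained a classical representation with bond dimension of order $T^4/\epsilon^2$. For delayed feedback we know of no classical trajectory algorithm whose cost has been proved polynomial in both $T$ and $1/\epsilon$.

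In this paper we give an algorithm whose cost is almost linear in $T$ and grows more slowly than any power of $1/\epsilon$. It combines the two approaches. We construct a collision model of dimension $2^{O(S)}$ that misses an amplitude $O(2^{-S/4})$ per round trip. The missed part is carried for $S$ round trips by a cascade of $O(S)$ copies, and is projected back into the model after each one. What is finally discarded has amplitude $2^{-S^2/4+O(S)}$, while the cost remains $2^{O(S)}$. The bookkeeping is the projection technique of Nakajima and Zwanzig~\cite{nakajima,zwanzig}, in the discrete form known as the transfer-tensor method~\cite{cerrillo,jorgensen}. That method usually projects onto the system and assumes that the kernel decays. Our projection makes the decay provable, without assuming weak coupling or relaxation to a steady state. A similar scaling, in the length of a spin chain, was obtained by other means in Ref.~\cite{kuwahara}.

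Section~\ref{sec:model} defines the model and the detection schemes. Section~\ref{sec:algorithm} states the algorithm and proves its error and cost bounds. Section~\ref{sec:feedback} shows, for the feedback example of Ref.~\cite{whalen}, that no fixed set of bins can match them, and Sec.~\ref{sec:conclusion} discusses their scope. We set $\hbar=c=1$.

\section{Model}\label{sec:model}

A $d$-level system couples to a unidirectional field at $M+1$ equally spaced points, with $M\ge1$. We take the spacing as the unit of time, so the longest delay is $\tau=M$. In the interaction picture of the field,
\begin{equation}
  \label{eq:H}
  H(t)=H_S+\sum_{j=0}^{M}\bigl[L_j b^\dagger(t+j)+L_j^\dagger b(t+j)\bigr],
\end{equation}
where $[b(t),b^\dagger(t')]=\delta(t-t')$. The system operators $L_j$ are arbitrary and may vanish, so any finite set of commensurate delays is included. With each $L_j$ proportional to a lowering operator $a$, this is the continuum model that Ref.~\cite{whalen} discretizes for point couplings. The system starts in a pure state and the field in vacuum.

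We cut the field into \emph{segments} $b_n(s)=b(n-1+s)$, with $0\le s<1$. Between times $n-1$ and $n$ the system interacts with the distinct segments $n,\dots,n+M$. The propagator is therefore $U_n=X(1)$, where $X(0)=1$ and
\begin{equation}
  \label{eq:qsde}
  dX=\Bigl[G\,ds-i\sum_j\bigl(L_j\,dB_{n+j}^\dagger+L_j^\dagger\,dB_{n+j}\bigr)\Bigr]X .
\end{equation}
Here $G=-iH_S-\frac12\sum_jL_j^\dagger L_j$, and $dB_n$ is the It\^o increment of $b_n$. Equation~\eqref{eq:qsde} has a unique unitary solution, whose action on coherent states is given by iteration~\cite{hp}. We measure all errors against this exact dynamics.

We group time into \emph{blocks} of length $\tau$. At the start of a block, the next $M$ segments form the \emph{memory}. Let $\mathcal H$ be the space of system and memory. During the block the old memory becomes output, and $M$ segments that were in vacuum become the new memory. Thus $U_M\cdots U_1$ defines an isometry
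\begin{equation}
  V:\mathcal H\to\mathcal H\otimes\mathcal F_{\rm out},
\end{equation}
which is the same for every block. The state after $n$ blocks, including all output, is $\Psi_n=V^n\Psi_0$. At a time $t$ in the following block it is $V_t\Psi_n$, where the isometry $V_t$ is obtained by switching off the coefficients of Eq.~\eqref{eq:qsde} after $t$. We write $N$ for the photon number of the memory and $N_{\rm out}$ for that of the latest output block.

The field $b(t)$ is detected at time $t$, after its last interaction. A \emph{record} $y$ on an interval $I$ lists click times $t_i$ and detector labels $\sigma_i$. It corresponds to the bra
\begin{equation}
  \label{eq:record}
  \bra y=e^{-\abs\alpha^2\abs I/2}\bra0\prod_i\bigl[\alpha_{\sigma_i}+\beta_{\sigma_i}b(t_i)\bigr]
\end{equation}
on the field in $I$. Photodetection has one detector, with $\alpha=\alpha_\sigma=0$ and $\beta_\sigma=1$. Balanced homodyne detection with local oscillator amplitude $\alpha$ has two, with $\alpha_\pm=\alpha/\sqrt2$ and $\beta_\pm=\pm1/\sqrt2$.

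Let $\int dy$ denote the sum over click numbers and labels together with the integral over ordered times. Completeness of photon counting gives $\int dy\,\norm{\bra y\xi}^2=\norm\xi^2$ for every state $\xi$. We use this isometry to treat the output of completed blocks as a function of the record. The unnormalized conditioned state is $\psi_t(y)=\bra yV_t\Psi_n$, and $\norm{\psi_t(y)}^2$ is the probability density of the record on $[0,t]$.

\section{Trajectory algorithm}\label{sec:algorithm}

Fix a duration $T$ and a tolerance $0<\epsilon<1$, and let $n_T=\lceil T/\tau\rceil$. Our main result is that there is a constant $C$, depending only on $d$, $M$, $\norm{H_S}$, $\norm{L_j}$ and $\abs\alpha$, for which the algorithm below has the following properties.
\begin{enumerate}
\item[(a)] The distribution of the sampled record is within total variation distance $\epsilon$ of the exact one.
\item[(b)] At each $t\le T$, the pure state of system and undetected field that the algorithm assigns to a record has mean trace distance at most $\epsilon$ from the exact conditioned state.
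\item[(c)] At each $t\le T$, the conditioned expectation of any system observable $O$ with $\norm O\le1$ is returned with mean absolute error at most $\epsilon$.
\item[(d)] The expected number of operations per block, the number of operations per expectation value, and the working storage are each at most
\begin{equation}
  \label{eq:cost}
  \exp\Bigl[C\sqrt{\log(2n_T/\epsilon)}\Bigr].
\end{equation}
\end{enumerate}
Means are taken over the exact distribution of records. By (a), using the sampled distribution changes them by at most $2\epsilon$. An operation is a step of exact real arithmetic, a square root, a comparison, or the generation of a uniform random number. Implied constants below depend on the same parameters as $C$.

The algorithm has an integer parameter $S$. It uses a projector $P$ on $\mathcal H$ of rank $r=2^{O(S)}$, defined in Sec.~\ref{sec:bins}, with $P\Psi_0=\Psi_0$. Put $Q=1-P$. Starting from $\Phi_0=\Psi_0$, and with $\Phi_n=0$ for $n<0$, we define
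\begin{align}
  \widetilde\Psi_n&=\sum_{j=0}^{S-1}(QV)^j\,\Phi_{n-j},\label{eq:ansatz}\\
  \Phi_{n+1}&=PV\widetilde\Psi_n+\zeta_{n+1}.\label{eq:update}
\end{align}
Here $\zeta_{n+1}=P\zeta_{n+1}$ is the error made in evaluating matrix elements. Keeping only $j=0$ would give an ordinary truncated collision model.

Along one trajectory we store the last $S$ vectors $\phi_k(y)=\bra y\Phi_k\in\mathbb C^r$ and the clicks of the last $S$ blocks. These data specify the state $\widetilde\psi_t(y)=\bra yV_t\widetilde\Psi_n$ that is meant in (b). Each block takes three steps:
\begin{enumerate}
\item Draw the clicks of block $n+1$ one at a time, from $V\widetilde\Psi_n$ conditioned on the record so far.
\item Evaluate $\phi_{n+1}(y)$ from Eq.~\eqref{eq:update}.
\item Delete the oldest stored vector and the oldest stored block of clicks.
\end{enumerate}
We first construct $P$, then evaluate the matrix elements that these steps need, and then bound the errors.

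\subsection{Adaptive time bins}\label{sec:bins}

A \emph{dyadic partition} of $[0,1)$ is obtained by repeatedly halving intervals, and we call its pieces bins. Apply one such partition to every segment of the memory, and consider the states with at most $MS$ photons, all in modes that are constant on each bin. We let $P$ project onto the span of these states, taken over all system states and all dyadic partitions with at most $MS$ bins.

The functions constant on each bin are spanned by the constant function and the Haar wavelets of the intervals that were halved. The range of $P$ therefore has an orthonormal basis $\{e_\mu\}$ made of system basis states times number states of Haar modes. In particular, $P$ commutes with $N$. There are at most $4^{MS}$ partitions, and each has at most $M^2S$ modes, so
\begin{equation}
  r\le d\,4^{MS}\binom{M^2S+MS}{MS}\le d\,2^{M(M+3)S}.
\end{equation}

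Let $W=\lambda^N$ with $\lambda=2^{M+2}$. We now show that
\begin{align}
  \norm{2^{N_{\rm out}}WVW^{-1}}&\le C_1,\label{eq:weight}\\
  \norm{WQVW^{-1}}&\le\eta\equiv MC_1\,2^{-S/4},\label{eq:small}
\end{align}
with $C_1\ge1$ independent of $S$. These are operator bounds, so they can be iterated.

Iteration of Eq.~\eqref{eq:qsde} gives $U_n=\sum_wR_w\otimes I_w(\Delta_\ell)$. The sum runs over words $w$, of every length $\ell\ge0$, in the letters $1$, $b_{n+j}^\dagger$ and $b_{n+j}$. The operator $R_w$ is the matching product of $G$, $-iL_j$ and $-iL_j^\dagger$. For a subset $A$ of the simplex $\Delta_\ell=\{0\le s_1<\dots<s_\ell<1\}$,
\begin{equation}
  I_w(A)=\int_A {:}w_\ell(s_\ell)\cdots w_1(s_1){:}\;d^\ell s ,
\end{equation}
where colons denote normal order. The norms $\norm{R_w}$ of the words of length $\ell$ sum to at most $g^\ell$, with $g=\norm G+2\sum_j\norm{L_j}$.

Suppose $w$ has $p$ creators and $q$ annihilators. Integrating over the other times leaves a kernel whose squared $L^2$ norm is at most the volume $\abs A$, by the Cauchy--Schwarz inequality. The kernel is supported on ordered times, so symmetrizing its creation arguments and its annihilation arguments divides this squared norm by $p!\,q!$. On states with $k\ge q$ photons, the ladder operators contribute the factor $\sqrt{k!\,(k-q+p)!}/(k-q)!$. On $k$-photon states we thus have
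\begin{equation}
  \label{eq:word}
  \norm{I_w(A)}\le\Bigl[\tbinom kq\tbinom{k-q+p}{p}\abs A\Bigr]^{1/2}\le2^{k+\ell}\abs A^{1/2}.
\end{equation}

Next we split the simplex. Given $s\in\Delta_\ell$, start from $[0,1)$ and halve every interval that contains two or more of the $s_i$, until none does. Let $\nu(s)$ be the resulting number of bins. Moving the points within their bins leaves this partition unchanged. Hence $\{\nu\le S\}$ is a disjoint union of boxes, each a product of $\ell\le S$ distinct bins of a partition with at most $S$ bins. On such a box, $I_w$ is a constant times a product of creators and annihilators of bin modes.

Let $U_n'$ be the series for $U_n$ with each $\Delta_\ell$ replaced by $\{\nu\le S\}$, and let $V'$ be the corresponding block operator. Each term of $V'$ creates at most $MS$ photons. It involves $M$ partitions, whose common refinement has at most $MS$ bins. Since the new memory starts in vacuum,
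\begin{equation}
  \label{eq:QV}
  QV'=0 .
\end{equation}

It remains to bound the omitted volume. Every halved interval contains some neighboring pair $s_i,s_{i+1}$. At most $1-\log_2(s_{i+1}-s_i)$ dyadic intervals contain a given pair. For $\ell\ge1$ it follows that
\begin{equation}
  2^{\nu(s)/2}\le2^{\ell/2}\prod_{i=1}^{\ell-1}(s_{i+1}-s_i)^{-1/2}.
\end{equation}
The integral of the product over $\Delta_\ell$ is the Dirichlet integral $\pi^{(\ell-1)/2}/\Gamma(\frac{\ell+3}2)$. Markov's inequality then gives
\begin{equation}
  \label{eq:volume}
  \abs{\{\nu>S\}}\le2^{-S/2}v_\ell,\qquad
  v_\ell=\frac{(2\pi)^{\ell/2}}{\Gamma(\frac{\ell+3}2)} .
\end{equation}
Also $\abs{\Delta_\ell}\le v_\ell$ for all $\ell\ge0$, and nothing is omitted at $\ell=0$.

Now let a product of $M$ words, of total length $\ell$, act on $k$ memory photons. It gives $N\le\ell$ and $N_{\rm out}\le k+\ell$. The powers of two from Eq.~\eqref{eq:word} and the weights in Eq.~\eqref{eq:weight} together contribute at most
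\begin{equation}
  2^{M(k+\ell)}\,2^{k+\ell}\lambda^{\ell-k}=2^{-k}\,2^{(2M+3)\ell}.
\end{equation}
Summing over $k$ and over the words proves Eq.~\eqref{eq:weight}, with
\begin{equation}
  C_1=2\Bigl[\sum_{\ell\ge0}(2^{2M+3}g)^\ell\,v_\ell^{1/2}\Bigr]^M<\infty .
\end{equation}
The series thus converges in the weighted operator norm, which justifies our use of it beyond coherent states. Finally, telescope $V-V'$ into $M$ products, each with one factor $U_n-U_n'$. By Eq.~\eqref{eq:volume}, each product has weighted norm at most $C_12^{-S/4}$. Since $QV=Q(V-V')$ by Eq.~\eqref{eq:QV}, and $Q$ commutes with $W$, Eq.~\eqref{eq:small} follows.

\subsection{Cascaded evaluation}\label{sec:cascade}

Substitute $Q=1-P$ in Eq.~\eqref{eq:ansatz}. The vector $\phi_{n+1}(y)$ is linear in the stored vectors, and the conditioned squared norms and expectations are quadratic in them. Each of these quantities is a sum of at most $S^24^S$ terms, and each term contains at most $2S$ matrices of size $r\times r$. Their entries all have the form
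\begin{equation}
  Z=\braket{\xi'|O|\xi},
\end{equation}
with $O$ a system observable of norm at most one, or the identity. Each of $\xi$ and $\xi'$ is a basis state $e_\mu$ that has been prepared at a block boundary, evolved exactly for at most $S$ blocks, and conditioned on the subsequent record up to a common time $t$. The two preparation times may differ, and $\xi'$ may be a basis state that has not evolved at all.

We compute $Z$ by Grimsmo's folding of the time axis~\cite{grimsmo}, extended to include clicks and initial photons. Insert a system basis between consecutive factors $U_n$, so that each acts on its own copy of $\mathbb C^d$. Write each creator $B^\dagger(h)$ of a Haar mode $h$ in $e_\mu$ as the element $\bra1X(1)\ket0$ on its own auxiliary qubit, where $dX=h(s)\ket1\!\bra0\,dB^\dagger X$. In the bra, conjugate all coefficients and exchange $dB$ with $dB^\dagger$. The vacuum projections in Eq.~\eqref{eq:record} are accounted for by giving the bra an independent copy of the detected field. The undetected field is shared by bra and ket.

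Then $Z$ is a sum of matrix elements, with coefficients of modulus at most one, of a vacuum expectation value. Apart from the clicks, the expectation contains at most $4MS$ factors $X_i(1)$, which we number from right to left. They obey
\begin{equation}
  dX_i=\Bigl[G_i\,ds+\sum_c\bigl(E_{ic}\,dB_c^\dagger+F_{ic}\,dB_c\bigr)\Bigr]X_i ,
\end{equation}
where $c$ labels the segments and their copies. The coefficients are piecewise constant in $s$ and act only on the $i$th auxiliary space.

Expand each factor in words and apply Wick's theorem. Each word is normally ordered, so an annihilator in factor $i$ contracts only with a click operator or with a creator in a factor $i'<i$, at the same $c$ and $s$. Coefficients of different factors commute, and those of one factor are ordered in $s$. The contractions therefore sum to the ordered exponential, over $0\le s\le1$, of
\begin{equation}
  \label{eq:generator}
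  \mathcal G(s)=\sum_iG_i+\sum_{i>i'}\sum_cF_{ic}E_{i'c},
\end{equation}
with matrices inserted at the clicks. A click of detector $\sigma$ at position $s$ of segment $c$ inserts
\begin{equation}
  \label{eq:jump}
  \alpha_\sigma+\beta_\sigma\sum_{i\in\rm ket}E_{ic}(s)
\end{equation}
if it occurs in the ket. If it occurs in the bra, it inserts $\alpha_\sigma^*+\beta_\sigma^*\sum_{i\in\rm bra}F_{ic}(s)$, with $c$ now the bra's copy. The scalar factor in Eq.~\eqref{eq:record} adds to $\mathcal G$ a piecewise constant multiple of the identity. The word expansions converge in $L^2$ over records, and the ordered exponential converges for every record, so this evaluates $Z$ for almost every record.

The auxiliary space has dimension at most $(2d)^{2MS}$, and the Haar modes involved satisfy $\abs h\le2^{MS/2}$. We can thus choose $\Lambda=2^{O(S)}$ that exceeds the square of this dimension, $r$, $S^24^S$, $\norm{\mathcal G}$, and the norms of the inserted matrices. The ordered exponential is a product of ordinary matrix exponentials. We replace each by its Taylor polynomial of degree $\kappa$, and call the result $\widetilde Z$. Only terms of total order above $\kappa$ are lost, and $\sum_{l>\kappa}\Lambda^l/l!\le2^{-\kappa}e^{2\Lambda}$. If there are $m$ insertions, then
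\begin{equation}
  \label{eq:taylor}
  \abs Z,\abs{\widetilde Z}\le e^{3\Lambda}\Lambda^m,\qquad
  \abs{Z-\widetilde Z}\le2^{-\kappa}e^{3\Lambda}\Lambda^m .
\end{equation}
Computing $\widetilde Z$ takes a number of operations polynomial in $\Lambda$, $\kappa$ and $m$.

To average these errors over records, let $m_j(y)$ be the number of clicks after block $n-j$, and put
\begin{equation}
  Y(y)=\sum_{j=0}^{S-1}\norm{\phi_{n-j}(y)}\,\Lambda^{m_j(y)}.
\end{equation}
By Eq.~\eqref{eq:taylor}, the error in $\phi_{n+1}(y)$ is at most $2^{-\kappa}e^{O(\Lambda^2)}Y(y)$. The error in a squared norm or an unnormalized expectation is at most $2^{-\kappa}e^{O(\Lambda^2)}Y(y)^2$.

Suppose that $\norm{\Phi_k}\le2$ for $k\le n$. The vector $\phi_{n-j}$ does not depend on the clicks counted by $m_j$, and the integral of $\Lambda^{2m_j}$ over those clicks is at most $e^{2MS\Lambda^2}$. Hence $\int dy\,Y^2\le e^{O(\Lambda^3)}$. Define
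\begin{equation}
  \label{eq:delta}
  \delta=\eta^S\lambda^{MS}=2^{-S^2/4+O(S)} .
\end{equation}
A degree $\kappa=O(\Lambda^3)$ then makes $\norm{\zeta_{n+1}}$, and the integrated errors of the squared norms and expectations, all at most $\delta$.

\subsection{Accumulated error}\label{sec:error}

Combining Eqs.~\eqref{eq:ansatz} and~\eqref{eq:update} gives the identity
\begin{equation}
  \label{eq:defect}
  \widetilde\Psi_{n+1}=V\widetilde\Psi_n+\zeta_{n+1}-(QV)^S\Phi_{n+1-S}.
\end{equation}
By Eq.~\eqref{eq:small},
\begin{equation}
  \norm{(QV)^SP}\le\norm{WQVW^{-1}}^S\norm{WP}\le\delta .
\end{equation}
Provided $3n_T\delta\le1$, it follows that
\begin{equation}
  \label{eq:global}
  \norm{\widetilde\Psi_n-\Psi_n}\le3n\delta\qquad(n\le n_T).
\end{equation}
Indeed, if this holds up to $n$, then $\norm{\Phi_k}=\norm{P\widetilde\Psi_k}\le2$ for $k\le n$. The last two terms of Eq.~\eqref{eq:defect} then have norms at most $\delta$ and $2\delta$. The earlier error is propagated by the exact isometry $V$ and does not grow, which completes the induction.

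\subsection{Photodetection and homodyne trajectories}\label{sec:sampling}

We first bound the number of clicks in a block. Choose a constant $S_0$ for which $\eta\le\frac12$, and split $\Psi_{n+1}=V\Psi_n$ with the corresponding $P$ and $Q$. Equation~\eqref{eq:small} gives
\begin{equation}
  \norm{W\Psi_{n+1}}\le\lambda^{MS_0}+\tfrac12\norm{W\Psi_n},
\end{equation}
so $\norm{W\Psi_n}\le2\lambda^{MS_0}$ for all $n$. By Eq.~\eqref{eq:weight}, the mean of $2^{N_{\rm out}}$ is then bounded uniformly in time. For photodetection the number of clicks is $N_{\rm out}$. For homodyne detection the beam splitter conserves photon number, so the number of clicks is $N_{\rm out}$ plus an independent Poisson variable of mean $\abs\alpha^2\tau$. In both cases a block has more than $K$ clicks with probability at most $C_22^{-K}$, for a constant $C_2\ge1$.

We set $K=\lceil\log_2(2C_2n_T/\epsilon)\rceil$ and take the smallest $S$ for which
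\begin{equation}
  \label{eq:choice}
  20Kn_T^2\,\delta\le\epsilon .
\end{equation}
By Eq.~\eqref{eq:delta}, $S=O(\sqrt{\log(2n_T/\epsilon)})$ and $K=O(S^2)$.

We can now specify the first step of the algorithm. Let $z$ be the record so far, with $i-1$ clicks in the current block. The next event $x$ is either a click $(t,\sigma)$ or the end of the block. The exact joint density is $p(z,x)=\norm{\bra{z,x}V\Psi_n}^2$, where the bra covers the output up to that event. Let $f(z,x)$ be the modulus of the value computed in Sec.~\ref{sec:cascade} for $\norm{\bra{z,x}V\widetilde\Psi_n}^2$. We draw $x$ with density proportional to $f(z,\cdot)$. We end the block if this function vanishes or if $K$ clicks have been drawn.

The pairs $(z,x)$ are distinct outcomes of one measurement, namely counting until the $i$th click or the end of the block. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:global} therefore give
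\begin{equation}
  \label{eq:L1}
  \int\abs{p-f}\le3\norm{\widetilde\Psi_n-\Psi_n}+\delta\le10n_T\delta .
\end{equation}
Write $\bar p(z)$ and $\bar f(z)$ for the integrals over $x$. Then
\begin{equation}
  \frac{\bar p}2\int dx\,\abs*{\frac p{\bar p}-\frac f{\bar f}}
  \le\frac12\int dx\,\abs{p-f}+\frac{\abs{\bar p-\bar f}}2 ,
\end{equation}
which is at most $\int dx\,\abs{p-f}$. This last bound also holds when $\bar f=0$, whatever event is then chosen.

Couple the exact and simulated records optimally at each event, for as long as they agree. They first differ at a given draw with probability at most $10n_T\delta$. There are at most $Kn_T$ draws, so the total variation distance is at most
\begin{equation}
  10Kn_T^2\delta+n_TC_22^{-K}\le\epsilon .
\end{equation}
This proves (a).

The trace distance between two pure states is the sine of the angle between them. For $\psi_t$ and $\widetilde\psi_t$ it is at most $\norm{\psi_t-\widetilde\psi_t}/\norm{\psi_t}$, with any state assigned if $\widetilde\psi_t=0$. Its mean is at most
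\begin{equation}
  \int dy\,\norm{\psi_t}\,\norm{\psi_t-\widetilde\psi_t}\le\norm{\Psi_n-\widetilde\Psi_n}\le\epsilon ,
\end{equation}
which proves (b).

For (c), let $\tilde o$ and $\tilde p$ be the computed approximations to $o=\braket{\psi_t|O|\psi_t}$ and $p=\norm{\psi_t}^2$, with imaginary parts dropped. We return $\tilde o/\tilde p$ clipped to $[-1,1]$, or zero if $\tilde p\le0$. Because $\abs o\le p$, the error multiplied by $p$ is in every case at most $\abs{o-\tilde o}+\abs{p-\tilde p}$. As in Eq.~\eqref{eq:L1}, this integrates to at most $20n_T\delta\le\epsilon$.

Finally we count operations. Each value of $f$ and each update costs $2^{O(S)}$. As a function of the click time, $f$ is piecewise the modulus of a polynomial of degree at most $2\kappa$, since only two exponentials depend on that time. The $2^{O(S)}$ pieces are delimited, modulo one, by the stored clicks and the jumps of the Haar modes.

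On each piece we find the Legendre coefficients $a_l$ of the polynomial by interpolation. Legendre polynomials are bounded by one, so $f\le\sum_l\abs{a_l}$, and $\abs{a_l}$ is at most $2l+1$ times the mean of $f$ on the piece. Rejection sampling under this piecewise constant envelope, with the end of the block given its own weight $f$, is exact and takes at most $(2\kappa+1)^2$ trials on average. A block therefore costs $2^{O(S)}$ expected operations and storage, which proves (d).

\subsection{Ensemble averages}\label{sec:ensemble}

The unconditioned state can be found without sampling. Define $\mathcal E(\rho)=\operatorname{tr}_{\rm out}V\rho V^\dagger$, $\mathcal P(\rho)=P\rho P$ and $\mathcal Q=1-\mathcal P$. Since $\mathcal Q(\rho)=Q\rho+P\rho Q$, Eqs.~\eqref{eq:weight} and~\eqref{eq:small} give the trace-norm bound
\begin{equation}
  \norm{W\mathcal{QE}(\rho)W}_1\le2C_1\eta\,\norm{W\rho W}_1 .
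\end{equation}
Both $\mathcal E$ and $\mathcal P$ are contractions in trace norm. Section~\ref{sec:error} therefore applies with $(\mathcal E,\mathcal P,\mathcal Q)$ in place of $(V,P,Q)$, and with $\delta$ replaced by $(2C_1\eta)^S\lambda^{2MS}=2^{-S^2/4+O(S)}$.

The matrix elements again follow from Eq.~\eqref{eq:generator} and obey Eq.~\eqref{eq:taylor} with $m=0$. Now bra and ket share the output, and they have separate copies of the final memory when it is projected on basis states. The recursion has constant coefficients, so it is generated by one matrix of dimension $Sr^2$, whose powers we obtain by $O(\log 2n_T)$ squarings and multiplications. The \emph{total} cost of computing the reduced state at time $T$ to accuracy $\epsilon$ is thus of the form~\eqref{eq:cost}.

\section{Delayed coherent feedback}\label{sec:feedback}

We now compare with fixed discretizations, using the driven qubit of Ref.~\cite{whalen}. It has $M=1$, $a=\ket\downarrow\!\bra\uparrow$, $H_S=\Omega(a+a^\dagger)$, $L_0=\gamma e^{-i\varphi}a$ and $L_1=\gamma a$, with $\gamma>0$ and $\Omega\ne0$. The qubit starts in $\ket\uparrow$, and its output is photodetected.

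Suppose a method assigns to each record a pure state of qubit and loop at time $\tau=1$. Suppose also that the component with one photon in the loop always lies in a subspace $\mathcal K$, of dimension $D\ge1$, that does not depend on the record. We show that property (b) then requires
\begin{equation}
  \label{eq:lower}
  D\ge c_0\,\epsilon^{-2/3},
\end{equation}
where $c_0>0$ depends only on $\gamma$ and $\Omega$. A method with $N_b$ fixed bins or other loop modes has $D\le2N_b$. This is so whatever its photon cutoff, and whether or not it stores a matrix product state.

Let $\Pi$ project onto the orthogonal complement of $\mathcal K$ in the one-photon sector. It annihilates the assigned state, so the trace distance to the exact state $\psi$ is at least $\norm{\Pi\psi}/\norm\psi$. Hence $\epsilon\ge\int dy\,\norm\psi\norm{\Pi\psi}$.

Consider records with a single click, at a time $u\in(0,u_0)$. No light has yet returned, so the conditioned state follows directly from Eq.~\eqref{eq:qsde}. Its empty-loop component is $-ie^{G(1-u)}L_0e^{Gu}\ket\uparrow$, whose norm is bounded below by some $c_1>0$ if $u_0$ is small. Its amplitude for one loop photon emitted at time $x$ is
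\begin{equation}
  \chi_u(x)=-\gamma^2e^{-i\varphi}e^{G(1-x_>)}a\,e^{G\abs{x-u}}a\,e^{Gx_<}\ket\uparrow ,
\end{equation}
where $x_>$ and $x_<$ are the larger and smaller of $x$ and $u$. Thus
\begin{equation}
  \label{eq:oneclick}
  \epsilon\ge c_1\int_0^{u_0}\norm{\Pi\chi_u}\,du .
\end{equation}

We have $ae^{Gs}a=[-i\Omega s+O(s^2)]a$. So $\chi_u(x)$ is continuous and is smooth on either side of $u=x$, where its $u$ derivative jumps by
\begin{equation}
  J(x)=2i\Omega\gamma^2e^{-i\varphi}\bra\uparrow e^{Gx}\ket\uparrow\,e^{G(1-x)}\ket\downarrow .
\end{equation}
For smooth $v$ supported in $(0,u_0)$, define $\mathcal Av=\int v''(u)\chi_u\,du$. Two integrations by parts give
\begin{equation}
  (\mathcal Av)(x)=J(x)v(x)+\int v(u)\,\partial_u^2\chi_u(x)\,du ,
\end{equation}
where the last derivative is taken away from $u=x$ and is bounded. On $0<x<u_0$ the integral has $L^2$ norm $O(u_0)\norm v$, whereas $J(0)\ne0$. Fixing $u_0$ small enough, we obtain
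\begin{equation}
  c_2\norm v\le\norm{\mathcal Av}\le c_3\norm v
\end{equation}
with positive constants.

Take $2D$ normalized copies $v_i$ of one smooth bump, rescaled to disjoint supports of width $u_0/2D$. They satisfy $\sum_i\abs{v_i''(u)}\le c_4D^{5/2}$. Their span has a subspace of dimension at least $D$ whose image under $\mathcal A$ is orthogonal to $\mathcal K$, so $\sum_i\norm{\Pi\mathcal Av_i}^2\ge c_2^2D$. It follows that
\begin{equation}
  \frac{c_2^2D}{c_3}\le\sum_i\norm{\Pi\mathcal Av_i}\le c_4D^{5/2}\int_0^{u_0}\norm{\Pi\chi_u}\,du .
\end{equation}
Together with Eq.~\eqref{eq:oneclick}, this proves Eq.~\eqref{eq:lower}.

Physically, a click leaves a kink in the wave function of the loop, at a position set by the click time. A fixed basis has to resolve every possible position. In Eq.~\eqref{eq:ansatz} the terms with $j\ge1$ contain the actual click times, through the insertions~\eqref{eq:jump}, and the lower bound does not apply to them.

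\section{Conclusion}\label{sec:conclusion}

We have shown that photodetection and homodyne trajectories with delayed coherent feedback can be sampled in $T\exp[O(\sqrt{\log(T/\epsilon)})]$ operations. The error is measured against the continuum dynamics, with no time step and no photon cutoff. The bound holds at every fixed coupling strength and drive. For the conditioned state of system and loop, the gain over fixed time bins is unconditional: their number must grow as a power of $1/\epsilon$ already after one round trip.

These results are asymptotic in $T$ and $1/\epsilon$, and they count exact arithmetic operations. Our constant $C$ grows rapidly with the number of coupling points and with the delay measured in lifetimes. We have not implemented the algorithm and make no claim about the accuracy at which it overtakes existing codes.

A continuous memory is covered once it has been represented by a fixed set of coupling points or by a finite-dimensional auxiliary system. We have not bounded the error of that representation, nor treated incommensurate delays or an infinite local oscillator. It also remains open whether the cost per block can be reduced to a power of $\log(T/\epsilon)$.

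\begin{thebibliography}{99}

\bibitem{carmichael} H. J. Carmichael, \emph{An Open Systems Approach to Quantum Optics} (Springer, Berlin, 1993).

\bibitem{dalibard} J. Dalibard, Y. Castin, and K. M{\o}lmer, Phys. Rev. Lett. \textbf{68}, 580 (1992).

\bibitem{wiseman} H. M. Wiseman and J. M. Gambetta, Phys. Rev. Lett. \textbf{101}, 140401 (2008).

\bibitem{whalen} S. J. Whalen, Phys. Rev. A \textbf{100}, 052113 (2019), arXiv:1906.03449.

\bibitem{regidor} S. Arranz Regidor, G. Crowder, H. Carmichael, and S. Hughes, Phys. Rev. Research \textbf{3}, 023030 (2021), arXiv:2011.12205.

\bibitem{crowder} G. Crowder, L. Ramunno, and S. Hughes, Phys. Rev. A \textbf{106}, 013714 (2022), arXiv:2110.09362.

\bibitem{pichler} H. Pichler and P. Zoller, Phys. Rev. Lett. \textbf{116}, 093601 (2016).

\bibitem{bundgaard} M. Bundgaard-Nielsen, J. Iles-Smith, and S. Hughes, arXiv:2612.22697.

\bibitem{grimsmo} A. L. Grimsmo, Phys. Rev. Lett. \textbf{115}, 060402 (2015), arXiv:1502.06959.

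\bibitem{wgc} S. J. Whalen, A. L. Grimsmo, and H. J. Carmichael, Quantum Sci. Technol. \textbf{2}, 044008 (2017), arXiv:1702.05776.

\bibitem{vodenkova} K. Vodenkova and H. Pichler, Phys. Rev. X \textbf{14}, 031043 (2024), arXiv:2311.07302.

\bibitem{tmc} R. Trivedi, D. Malz, and J. I. Cirac, Phys. Rev. Lett. \textbf{127}, 250404 (2021), arXiv:2107.07196.

\bibitem{trivedi} R. Trivedi, arXiv:2204.06936.

\bibitem{vilkoviskiy} I. Vilkoviskiy and D. A. Abanin, Phys. Rev. B \textbf{109}, 205126 (2024), arXiv:2307.15592.

\bibitem{nakajima} S. Nakajima, Prog. Theor. Phys. \textbf{20}, 948 (1958).

\bibitem{zwanzig} R. Zwanzig, J. Chem. Phys. \textbf{33}, 1338 (1960).

\bibitem{cerrillo} J. Cerrillo and J. Cao, Phys. Rev. Lett. \textbf{112}, 110401 (2014).

\bibitem{jorgensen} M. R. J{\o}rgensen and F. A. Pollock, arXiv:2007.03234.

\bibitem{kuwahara} T. Kuwahara, \'A. M. Alhambra, and A. Anshu, Phys. Rev. X \textbf{11}, 011047 (2021), arXiv:2007.11174.

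\bibitem{hp} R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. \textbf{93}, 301 (1984).

\end{thebibliography}

\end{document}
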